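# Mobility-Independent Exponent Inequalities in Critical Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generalized Hamiltonian systems with mobility $\lambda_q\propto q^{-2\sigma}$, Katzav and Schwartz bounded the dynamic exponent by $z\ge\Gamma-2\sigma$, where $\Gamma$ is the steady state exponent. We show that for the lattice $O(n)$ Landau–Ginzburg–Wilson model, in any dimension and at any nonzero coupling, this can be replaced by $z\ge\max(2,\Gamma-2\sigma)$. For every $\sigma\ge0$ we obtain an equality: $z$ is the exponent of model A. The main step is an exact inequality that compares the correlation times of an arbitrary observable under the two dynamics, uniformly in the size of the system. The lower bound extends to antisymmetric mobilities and to inertial dynamics with scale-dependent friction.

---

Much less is known with certainty about the relaxation of a critical system than about its steady state. Dynamic exponents are rarely calculable, so exact inequalities are among the few checks on approximations and simulations. The classical example is $z\ge2-\eta$ for purely relaxational dynamics, model A in the usual classification [1,2]. Katzav and Schwartz [3] derived it from a general inequality between response and correlation. For their class I, Hamiltonian systems with mobility $q^{-2\sigma}$ and equal-time correlation $q^{-\Gamma}$, they found

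$$z\ge\Gamma-2\sigma. \tag{1}$$

Masaoka, Soejima and Watanabe [4], building on Gosset and Huang [5], later proved $z\ge2$ for Markov processes that are local and obey detailed balance. For $\sigma>0$ the dynamics is not local, and we know of no published improvement on (1). That bound is attained by the free field, and it is empty once $2\sigma\ge\Gamma$.

This is the regime of Fourier acceleration [6], which was designed to remove critical slowing down and does so in perturbation theory [7]. Whether it changes $z$ in the $\phi^4$ model was left open by the simulations of Ref. [8]. For the related multigrid algorithms, simulations [9] and an approximate theory of acceptance rates [10] suggest that $z$ does not change. In the following we prove that no power-law enhancement of the mobility changes the correlation time of any slow observable by more than a constant factor.

Consider an $n$-component field $\phi_x$ on a periodic $d$-dimensional cubic lattice of side $L\ge3$, at unit temperature, with

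$$H=\frac12\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_xV(\phi_x),\qquad V(\phi)=\frac r2|\phi|^2+\frac g4|\phi|^4 . \tag{2}$$

Here $g>0$ and $r$ is any real number. The field evolves according to

$$\dot\phi=-\lambda\,\partial H+\zeta,\qquad\langle\zeta(t)\zeta(t')^T\rangle=2\lambda\,\delta(t-t'), \tag{3}$$

where $\partial=(\partial_x)$, $\partial_x=\partial/\partial\phi_x$, and the mobility $\lambda$ is a constant nonnegative symmetric matrix. Model A is $\lambda=1$. In class I, $\lambda$ is diagonal in momentum, with entries $\lambda_q$.

We use the equilibrium scalar product $(f,h)=\langle\bar fh\rangle$ and its norm. For vector fields $w=(w_x(\phi))$ the product includes a sum over sites and components. The adjoint of $\partial$ is $\partial^*w=\sum_x(w_x\cdot\partial_xH-\partial_x\cdot w_x)$. The generator of (3) is $-\mathcal L_\lambda$, with $\mathcal L_\lambda=\partial^*\lambda\,\partial$. The correlation time of an observable $F$ of zero mean is given by

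$$\|F\|^2\,\tau_\lambda(F)=\int_0^\infty\!\langle\overline{F(0)}F(t)\rangle\,dt=(F,\mathcal L_\lambda^{-1}F)=\sup_f\frac{|(f,F)|^2}{(\partial f,\lambda\,\partial f)} . \tag{4}$$

For model A we write $\mathcal L$ and $\tau_A$. When $F$ is a Fourier mode of the field, (4) is the time that defines $z$ in Refs. [1,3].

Our main result is the following. Let $[q]=\max(|q|,2\pi/L)$, and suppose that for some $B>0$ and $\sigma\ge0$,

$$\lambda\le B\,[q]^{-2\sigma} \tag{5}$$

as matrices. Then **every** square integrable $F$ of zero mean obeys

$$\boxed{\;\tau_A(F)\le C\,\big[1+\tau_\lambda(F)\big].\;} \tag{6}$$

Here and below, $C$ denotes constants that depend only on $d,n,g,\sigma,B$ and a bound on $|r|$. They do not depend on $F$, on $L$, or on the distance from the critical point.

By (4), $\tau_\lambda$ decreases when $\lambda$ increases, so it suffices to treat $\lambda_q=[q]^{-2\sigma}$ and real $F$. We will use an identity that underlies the methods of Bakry–Émery [11] and Helffer–Sjöstrand [12]. For a smooth, compactly supported vector field, integration by parts gives

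$$\|\partial^*w\|^2=(w,H''w)+\sum_{i,j}(\partial_iw_j,\partial_jw_i),\qquad H''=-\Delta+V''. \tag{7}$$

The indices run over sites and components, $\Delta$ is the lattice Laplacian, and $V''$ acts site by site.

The derivation of (6) has four steps. Its idea is that $V''$, averaged over a large enough cell, stays positive even at criticality. The same average appears as a "mass term" in the heuristic analysis of Ref. [10]. The difficulty is that $V''$ is not positive pointwise, and a very large mobility could exploit the rare regions where it is negative.

The first step establishes the positivity of the average. For a set $b$ of sites, let $E_b$ be the Gibbs average over the fields in $b$ with all others fixed. Since $V''\ge r+g|\phi|^2$, the potential is the sum of a bounded function and a function whose Hessian is at least $1$. The Bakry–Émery criterion and the Holley–Stroock perturbation lemma [11,13] therefore give

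$$E_b|f-E_bf|^2\le\kappa\sum_{x\in b}E_b|\partial_xf|^2, \tag{8}$$

where $\kappa$ depends on $|b|$ but not on the fixed fields. For $x\in b$ write $\mu_x=E_b\phi_x$ and $\delta\phi_x=\phi_x-\mu_x$. Applying (8) to $\phi_x$ and then to $|\delta\phi_x|^2$ bounds the second and fourth moments of $\delta\phi_x$ in terms of $\kappa$.

A single field has conditional weight $\exp[-U(\phi)+s\cdot\phi]$, where $U=V+d|\phi|^2$ and $s$ is the sum of its neighbours. We claim that

$$\theta=\inf_{s,\;|e|=1}\operatorname{Var}(e\cdot V')>0, \tag{9}$$

uniformly for bounded $r$. For bounded $s$ this follows from continuity, since $e\cdot V'$ is not constant. When $|s|\to\infty$, the identity $s=\langle U'\rangle$ and the moment bounds force $|\mu|\to\infty$. Then $\operatorname{Var}(e\cdot U')=\langle e\cdot U''e\rangle$ diverges. Since $U'-V'=2d\phi$ has bounded variance, $\operatorname{Var}(e\cdot V')$ diverges too, and (9) follows. For the massless free field, $\theta$ would vanish.

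Now cut the lattice into rectangular tiles $t$ with sides between $R$ and $2R$, for a large integer $R$. (If $L<R$, then $\lambda\le C$ and (6) is trivial.) Delete from each tile its last layer in each of the $d$ directions. We call what remains a cell $b$, and the deleted sites the walls. No two cells are adjacent.

For a unit vector $e$, let $Z=\sum_{x\in b}e\cdot\partial_xH$. Integration by parts gives

$$E_bZ^2=\sum_{x\in b}E_b\big[e\cdot V''(\phi_x)\,e\big]+N_b ,$$

where $N_b\le2d|t|/R$ counts the bonds that leave $b$. Consider the even sites of $b$ that have no neighbour outside $b$. For large $R$ there are at least $|t|/3$ of them. Given all other fields, their fields are independent, and each enters $Z$ only through $e\cdot V'(\phi_x)$. Hence $E_bZ^2\ge\theta|t|/3$. A tile has at most $d|t|/R$ wall sites, so we can fix $R$ such that, as $n\times n$ matrices,

$$\sum_{x\in b}E_bV''(\phi_x)+r\,|t\setminus b|\ge\frac\theta4|t|. \tag{10}$$

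We need a bounded version of this estimate. Let $W(\phi)=V''(\phi)$ for $|\phi|\le\rho$, and $W(\phi)=r+g\rho^2$ otherwise. Then $r\le W\le V''$. For a large fixed $\rho$,

$$\sum_{x\in t}E_bW(\phi_x)\ge\frac\theta5|t| \tag{11}$$

for all values of the wall fields. Indeed, if $|\mu_x|\le\rho/2$ throughout $b$, then $V''-W\le48g|\delta\phi_x|^4/\rho^2$ at each site of $b$, and (11) follows from (10). Otherwise some site has $|\mu_x|>\rho/2$. By Chebyshev's inequality it has $|\phi_x|\ge\rho/4$ with probability at least $1/2$. The sum in (11) is then at least $r|t|+g\rho^2/32$, which suffices for large $\rho$.

The second step turns (11) into a bound on vector fields. The $E_b$ of different cells are commuting orthogonal projections. Thus

$$\mathcal N=\sum_b(1-E_b)$$

has nonnegative integer eigenvalues. It counts the cells on which a function depends, as in the Efron–Stein decomposition [14]. By (8),

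$$(f,\mathcal Nf)\le\kappa\|\partial f\|^2. \tag{12}$$

Fix an integer $m\ge\max(1,4\sigma/d)$. For a real vector field $w$, with $\mathcal N$ acting on each of its components, define

$$S=\big(w,\lambda^{-1}(1+\mathcal N^m)w\big)=\sum_q[q]^{2\sigma}\big(\hat w_q,(1+\mathcal N^m)\hat w_q\big),$$

where $\hat w_q$ is the unitary Fourier transform in $x$. We claim that

$$\frac\theta{10}\|w\|^2\le(w,V''w)+CS. \tag{13}$$

To prove it, choose a small $q_0\le1$ and define an orthogonal projection $v$ of $w$ by

$$\hat v_q=\mathbf 1\{[q]\le q_0\}\;\mathbf 1\{\mathcal N\le[q]^{-d/2}\}\;\hat w_q .$$

In the discarded part either $[q]>q_0$, or $[q]\le q_0$ and $[q]^{2\sigma}\mathcal N^m\ge[q]^{2\sigma-md/2}\ge1$. Consequently

$$\|w-v\|^2\le q_0^{-2\sigma}S. \tag{14}$$

Pick a site $x_t$ in each tile, and set $v^\circ_x=E_bv_{x_t}$ for all $x\in t$. This field is constant on each tile and does not depend on the fields in the cell of that tile. Averaging over the cell and using (11), we obtain

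$$\big(v^\circ,(W-\theta/5)\,v^\circ\big)\ge0. \tag{15}$$

It remains to see that $v^\circ$ is close to $v$. Since $v$ contains only momenta below $q_0$,

$$\sum_t\sum_{x\in t}\|v_x-v_{x_t}\|^2\le Cq_0^2\|v\|^2 .$$

Moreover, the Schwarz inequality in the sum over $q$ gives

$$\sum_t\|(1-E_b)v_{x_t}\|^2\le\Big(L^{-d}\!\!\sum_{[q]\le q_0}\![q]^{-d/2}\Big)\sum_q[q]^{d/2}(\hat v_q,\mathcal N\hat v_q)\le Cq_0^{d/2}\|v\|^2 .$$

Here we used the cutoff on $\mathcal N$, and the fact that at most $C(pL)^d$ momenta have $[q]\le p$. Together with (14), these bounds show that $\epsilon=\|w-v^\circ\|$ satisfies

$$\epsilon\le C\,(q_0+q_0^{d/4})\|w\|+q_0^{-\sigma}S^{1/2}.$$

Because $W$ is bounded and $V''\ge W$, Eq. (15) implies

$$(w,V''w)\ge\frac\theta5\|w\|^2-C\epsilon\,(2\|w\|+\epsilon).$$

The constants in the last two displays do not depend on $q_0$. Fixing $q_0$ small enough yields (13).

The third step controls the commutator of $\mathcal N$ with the gradient. Let $\xi_{x,b}=\partial_xH-E_b\partial_xH$. It vanishes unless $x$ is in $b$ or next to it, and it depends only on the fields in $b$ and on the walls. Integration by parts for $x\in b$, and differentiation of the conditional weight for $x\notin b$, give

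$$E_b\partial_xf-\partial_xE_bf=E_b[\xi_{x,b}f]\equiv\alpha_{x,b}f .$$

Thus $\partial\mathcal N=\mathcal N\partial+\alpha$, with $\alpha_x=\sum_b\alpha_{x,b}$. Each $\alpha_{x,b}$ equals $E_b\alpha_{x,b}(1-E_b)$ and commutes with the projections of the other cells. It follows that $\mathcal N\alpha=\alpha(\mathcal N-1)$, and therefore

$$\partial\mathcal N^m\psi=\mathcal N^m\partial\psi+\alpha h,\qquad h=\big[\mathcal N^m-(\mathcal N-1)^m\big]\psi. \tag{16}$$

To bound the last term, write

$$(w,\alpha h)=\sum_b\Big\langle\Big(\sum_x\xi_{x,b}\cdot E_bw_x\Big)\,(1-E_b)h\Big\rangle .$$

For a wall site next to $b$, $\xi_{x,b}$ is minus a sum of neighbouring $\delta\phi_y$, so $E_b|\xi_{x,b}|^2\le C$. For $x\in b$, integration by parts gives $E_b|\xi_{x,b}|^2=2dn+E_b\operatorname{tr}V''\le C(1+|\mu_x|^2)$. In that case $|\mu_x|\le|\phi_x|+|\delta\phi_x|$ also gives

$$|\mu_x|^2|E_bw_x|^2\le2E_b\big[|\phi_x|^2|w_x|^2\big]+C\,E_b|w_x|^2 .$$

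Each cell involves a bounded number of sites, and each site a bounded number of cells. The Schwarz inequality then yields

$$|(w,\alpha h)|^2\le C\,(h,\mathcal Nh)\sum_x\big\langle(1+|\phi_x|^2)|w_x|^2\big\rangle . \tag{17}$$

The fourth step applies these estimates to an auxiliary operator,

$$T=\mathcal L_\lambda+\mathcal N^m .$$

The added term is what suppresses the rare regions. Let $\psi$ be real, smooth and compactly supported, and put

$$F=T\psi,\qquad w=\lambda\,\partial\psi,\qquad a=\|\mathcal L_\lambda\psi\|^2,\qquad a'=\|\mathcal N^m\psi\|^2,\qquad D=(\psi,\mathcal L_\lambda\psi).$$

For this $w$, the last term of (7) is $\langle\operatorname{tr}(\lambda\psi''\lambda\psi'')\rangle\ge0$. Since $-\Delta\ge0$, we get $(w,V''w)\le a$. Combining this with (13) and $g|\phi|^2\le V''-r$ gives

$$\sum_x\big\langle(1+|\phi_x|^2)|w_x|^2\big\rangle\le C(a+S). \tag{18}$$

By (16), $(\mathcal L_\lambda\psi,\mathcal N^m\psi)=S-D+(w,\alpha h)$, so that

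$$\|F\|^2=a+a'+2(S-D)+2(w,\alpha h). \tag{19}$$

Since $\mathcal N$ has integer spectrum, for every $\delta>0$ we have

$$(h,\mathcal Nh)\le m^2(\psi,\mathcal N^{2m-1}\psi)\le\delta a'+C_\delta(\psi,\mathcal N^m\psi).$$

With (17), (18) and a small $\delta$, this implies

$$2|(w,\alpha h)|\le\tfrac12(a+a'+S)+C(\psi,\mathcal N^m\psi).$$

We insert this in (19) and use $D+(\psi,\mathcal N^m\psi)=(\psi,F)$. The result is a bound on $a+a'+S$, and hence by (18),

$$\|w\|^2+a'\le C\big[\|F\|^2+(\psi,F)\big]. \tag{20}$$

For any trial function $f$, Eq. (12) and $\mathcal N^{2m-1}\le\mathcal N^{2m}$ now give

$$|(f,F)|=\big|(\partial f,w)+(f,\mathcal N^m\psi)\big|\le\big(\|w\|+\sqrt{\kappa a'}\,\big)\,\|\partial f\| .$$

By (4) and (20),

$$(F,\mathcal L^{-1}F)\le C\big[\|F\|^2+(F,T^{-1}F)\big]. \tag{21}$$

For each finite $L$, $\mathcal L_\lambda$ is essentially self-adjoint on smooth compactly supported functions [11]. It has a spectral gap, by (8) applied to the whole lattice, and $\mathcal N$ is bounded. Therefore (21) extends to all $F$ of zero mean. Since $T\ge\mathcal L_\lambda$, we conclude that

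$$\mathcal L^{-1}\le C\,(1+\mathcal L_\lambda^{-1}) \tag{22}$$

on such functions. This is (6).

The derivation used no scaling assumption and no information about the critical point. By the min–max principle, (22) also compares the spectral gaps of the two dynamics, and all their higher eigenvalues.

To pass to exponents, let $\phi_q=L^{-d/2}\sum_xe^{iq\cdot x}\phi_x^1$, $\Lambda(q)=\|\phi_q\|^2$ and $\tau(q)=\tau(\phi_q)$. As in Ref. [3], the exponents are defined by power laws in the extended sense,

$$\Lambda(q)=|q|^{-\Gamma+o(1)},\qquad\tau_\lambda(q)=|q|^{-z+o(1)},$$

for $2\pi/L\le|q|\to0$. We suppose that $\Gamma>0$, and write $z_A$ for the exponent of model A.

We first need $z_A\ge2$. This is the Langevin counterpart of Ref. [4], and we do not claim it as new. Since the theorem there concerns the spectral gap of finite-state models, we give a short derivation for the present definition.

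Let $w=\partial\mathcal L^{-1}\phi_q$, approximated by gradients of compactly supported functions. For a lattice momentum $k$, let $w_x^\pm=e^{\pm ik\cdot x}w_x$. Define

$$Q(w)=(w,H''w)+\sum_{i,j}\|\partial_iw_j\|^2 .$$

Equation (7) gives $\|\partial^*w^\pm\|^2\le Q(w^\pm)$. It also gives $Q(w)=\Lambda(q)$, because $w$ is a gradient. The phases affect only the hopping term of $-\Delta$, so

$$Q(w^+)+Q(w^-)\le2Q(w)+2|k|^2\|w\|^2,\qquad\|w\|^2=\Lambda(q)\,\tau_A(q).$$

Finally, $(\phi_{q\pm k},\partial^*w^\pm)=\Lambda(q)$, so that $\Lambda(q)^2\le\Lambda(q\pm k)\,Q(w^\pm)$. Altogether,

$$|k|^2\,\tau_A(q)\ge\frac{\Lambda(q)}{2\Lambda(q+k)}+\frac{\Lambda(q)}{2\Lambda(q-k)}-1. \tag{23}$$

For $|k|\simeq|q|^{1-\delta}$, with any small $\delta>0$, the right-hand side diverges as $q\to0$. Hence $z_A\ge2$.

Now let $\lambda_q$ lie between two positive multiples of $[q]^{-2\sigma}$. For $\sigma\ge0$ the mobility is bounded below, so (4) gives $\tau_\lambda\le C\tau_A$. Together with (6), this proves

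$$\boxed{\;z=z_A\ge2\qquad\text{for every }\sigma\ge0.\;} \tag{24}$$

For $\sigma<0$ the mobility is bounded above, so $z\ge z_A$ directly from (4). Choosing $f=\phi_q$ in (4) recovers (1). For all real $\sigma$ we therefore have

$$z\ge\max(z_A,\Gamma-2\sigma)\ge\max(2,\Gamma-2\sigma). \tag{25}$$

Detailed balance is not needed for this conclusion. We give two extensions, each with generator $G$ and with the Gibbs measure as steady state.

In the first, the drift in (3) is $-(\lambda+J)\,\partial H$, with $\lambda>0$ and $J$ a constant antisymmetric matrix. Then

$$(f,-G\psi)=\big((\lambda+J)\partial f,\partial\psi\big),\qquad(\psi,-G\psi)=(\partial\psi,\lambda\,\partial\psi).$$

In the second, the field has inertia,

$$\dot\phi=M^{-1}p,\qquad\dot p=-\partial H-\gamma M^{-1}p+\zeta .$$

The mass $M$ and the friction $\gamma$ are positive definite matrices, and the noise has covariance $2\gamma\,\delta(t-t')$. For $f$ depending only on $\phi$, a Gaussian integration by parts in $p$ gives

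$$(f,-G\psi)=(\partial f,\partial_p\psi),\qquad(\psi,-G\psi)=(\partial_p\psi,\gamma\,\partial_p\psi).$$

In both cases the Schwarz inequality yields, for real functions and $\omega>0$,

$$\big(f,(\omega-G)\psi\big)^2\le\big(f,(\omega+\mathcal L_{\tilde\lambda})f\big)\,\big(\psi,(\omega-G)\psi\big), \tag{26}$$

where $\tilde\lambda=\lambda+J^T\lambda^{-1}J$ in the first case and $\tilde\lambda=\gamma^{-1}$ in the second. Variational comparisons of this kind are well known [15].

We may take $\psi=(\omega-G)^{-1}F$, because smooth compactly supported functions are dense in the relevant norm. In the first case this is the norm of the Dirichlet form. In the second it is the graph norm, by the standard argument for the Kramers operator [16]: $G$ is hypoelliptic, and cutoffs in the total energy commute with its Hamiltonian part.

Optimizing over $f$ and letting $\omega\to0$ shows that the correlation time of any $F(\phi)$, defined by this limit, is at least $\tau_{\tilde\lambda}(F)$. Whenever $\tilde\lambda$ satisfies (5) for some $\sigma$, inequality (6) applies, and $z\ge z_A\ge2$. In particular, no choice of masses, combined with any friction $\gamma_q\ge[q]^{2\sigma}/B$, can beat model A.

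It is instructive to compare these results with the earlier bounds. Standard Fourier acceleration takes $\lambda_q$ to be the free propagator, which corresponds to $\sigma=1$. With $\Gamma=2-\eta$, inequality (1) then reads $z\ge-\eta$, and Ref. [4] does not apply. Equation (24) gives $z=z_A\ge2$. For the continuous-time dynamics, this answers the question of Ref. [8]. In the two-dimensional Ising class, for instance, the earlier bound is $-1/4$, while numerical work gives $z_A\approx2.17$ [17].

Inertia behaves in the same way. A free massless field with the critical damping $\gamma_q\propto|q|$ has $z=1$, but an interacting field with the same damping has $z\ge2$. These statements hold also for $d>4$. The quartic coupling is irrelevant there for the static exponents, yet it still keeps $\theta$ positive.

Reference [3] asked which further systems belong to both of its classes, and so turn (1) into an equality. For the Hamiltonian (2), Eq. (25) shows that equality is possible only if $\sigma\le-\eta/2$. Model B, with $\sigma=-1$, lies in this range.

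In conclusion, for the Landau–Ginzburg–Wilson model the class I inequality can be strengthened to $z\ge\max(2,\Gamma-2\sigma)$. On the whole half-line $\sigma\ge0$ it is superseded by the identity $z=z_A$. Behind this is the operator inequality (22), which holds at every temperature and for every observable. The existence of power laws is assumed only in translating it into exponents.

Several questions remain open. We have not shown that the first inequality in (25) is an equality for $\sigma<0$, and we have not treated the class II inequality of Ref. [3]. The constant in (6) is not uniform as $g\to0$, so our result does not exclude acceleration in a weak-coupling or continuum limit. Nor does it cover field-dependent mobilities, or dynamics with no friction at short wavelengths. It would be interesting to know whether the interaction alone, without any heat bath, enforces $z\ge2$.

---

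[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] R. Abe and A. Hatano, Prog. Theor. Phys. **41**, 941 (1969); B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[3] E. Katzav and M. Schwartz, Phys. Rev. Lett. **107**, 125701 (2011); arXiv:0710.3157.

[4] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415 and arXiv:2502.09908.

[5] D. Gosset and Y. Huang, Phys. Rev. Lett. **116**, 097202 (2016).

[6] G. G. Batrouni, G. R. Katz, A. S. Kronfeld, G. P. Lepage, B. Svetitsky and K. G. Wilson, Phys. Rev. D **32**, 2736 (1985).

[7] N. H. Christ and E. W. Wickenden, PoS LATTICE2018, 025; arXiv:1812.05281.

[8] F. J. Alexander, B. M. Boghosian, R. C. Brower and S. R. Kimura, arXiv:cond-mat/0001418.

[9] J. Goodman and A. D. Sokal, Phys. Rev. Lett. **56**, 1015 (1986); Phys. Rev. D **40**, 2035 (1989).

[10] M. Grabenstein and K. Pinn, Phys. Rev. D **45**, R4372 (1992); arXiv:hep-lat/9207003.

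[11] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[12] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[13] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[14] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[15] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004); A. Dechant, J. Garnier-Brun and S.-i. Sasa, arXiv:2303.13038.

[16] B. Helffer and F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Mathematics 1862 (Springer, 2005), Ch. 5.

[17] M. P. Nightingale and H. W. J. Blöte, Phys. Rev. B **62**, 1089 (2000).
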